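\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{A short proof of the minimal genus formula for $\Sigma_g\times T^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nakashima's formula for the minimal genus function of
$\Sigma_g\times T^2$, for all $g\geq 1$ and all homology classes. The minimizing
surfaces are built from one surface and one knot in $\Sigma_g\times S^1$.
Neither a normal form for homology classes nor the circle sum operation is needed.
\end{abstract}

\maketitle

%------------------------------------------------

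\section{Introduction}

\subsection{Minimal genus functions}

Every second homology class of a closed oriented smooth $4$-manifold is carried
by a connected embedded surface, and one may ask how small its genus can be.

\begin{definition}
For such a $4$-manifold $W$ and $\sigma\in H_2(W)$, let $G(\sigma)$ be the least
genus of a connected, closed, oriented, smoothly embedded surface in $W$ with
homology class $\sigma$. We call $G$ the minimal genus function of $W$.
\end{definition}

Kronheimer and Mrowka~\cite{km} computed $G$ for $\mathbb{CP}^2$, and B.-H.~Li and
T.-J.~Li~\cite{ll1} computed it for $S^2$-bundles over surfaces.
Nakashima~\cite{n} added the products $\Sigma_g\times T^2$ to this list.
The surveys \cite{l,dl} describe further results.

\subsection{Main results}

Our purpose is to give a simpler proof of Nakashima's theorem. Let $\Sigma_g$ be
the closed oriented surface of genus $g\geq1$, let $M=\Sigma_g\times T^2$, and let
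$F=[\{*\}\times T^2]$. Call a class in $H_2(M)$ \emph{elementary} if it equals
$u\otimes v+nF$ for some $u\in H_1(\Sigma_g)$, $v\in H_1(T^2)$ and $n\in\Z$.

\begin{theorem}[Nakashima~\cite{n}]\label{thm:main}
We have $G(0)=0$. If $\sigma\in H_2(M)$ is nonzero, then
\[
G(\sigma)=1+\frac12|\sigma\cdot\sigma|+(g-1)|\sigma\cdot F|,
\]
unless $\sigma\cdot\sigma=\sigma\cdot F=0$ and $\sigma$ is not elementary, in
which case $G(\sigma)=2$.
\end{theorem}

The lower bound comes from the adjunction inequality, as it does in \cite{n}, and
this is the only deep result we use. Most of the work in \cite{n} goes into the
upper bound. There one computes the action of several families of diffeomorphisms
on $H_2(M)$ and brings $\sigma$ to a normal form by repeated Euclidean algorithms.
A surface is then assembled for each normal form, using cut-and-paste with $T^4$
and the circle sums of \cite{ll2}.

We avoid all of these steps. Write $M=N\times S^1$ with $N=\Sigma_g\times S^1$, and
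\[
\sigma=k[R]+[c\times S^1]
\]
for a connected surface $R$ and a knot $c$ in $N$. Take $k$ copies of $R$ and the
torus $c\times S^1$, and smooth their intersections. This construction is due to
Kronheimer~\cite{k} and Friedl and Vidussi~\cite[Section 4.1]{fv}. A remark in
\cite[Section 4.1]{n}, credited there to a referee, points out that it solves the
version of the problem for $M$ in which surfaces may be disconnected.

What remains is connectedness. It is automatic when $\sigma\cdot\sigma\neq0$. When
$\sigma\cdot\sigma=0$, the construction gives $k+1$ disjoint surfaces, and joining
them by tubes exceeds the adjunction bound by $k$. Our contribution is to observe
that Lemma~\ref{lem:cover} settles this case. If $c$ can be pushed into $R$, that
lemma represents the whole class $\sigma$ by a connected unbranched cover of $R$,
embedded by an explicit formula. The case $\kappa=0$ of the lemma is the familiar
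way to represent a multiple of a surface of square zero. A related braiding of
parallel tori appears in Fintushel and Stern~\cite{fs}.

We also shorten the obstruction to tori (Lemma~\ref{lem:torus}). In \cite{n} it is
proved by a homotopy argument for $g\geq2$. We use a rank argument, valid for all
$g\geq 1$, which is a variant of the cap product bound of Boyd, Kastenholz and
Mutanguha~\cite{bkm}.

Section~\ref{sec:prelim} contains the lemmas and Section~\ref{sec:proof} proves
Theorem~\ref{thm:main}. Section~\ref{sec:cor} records what the same argument gives
for other fibered $3$-manifolds $N$.

\subsection{Notations}

Manifolds are smooth and oriented, surfaces are closed, and (co)homology has
integer coefficients. We put $S^1=\R/\Z$. A class is \emph{primitive} if it is not
divisible by any integer greater than $1$. For a manifold $X$, we identify $X$ with
$X\times\{0\}\subset X\times S^1$. By the K\"unneth formula, each class in
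$H_2(X\times S^1)$ is uniquely of the form
\[
\rho+\kappa\times[S^1],\qquad \rho\in H_2(X),\quad \kappa\in H_1(X).
\]

%------------------------------------------------

\section{Preliminaries}\label{sec:prelim}

\subsection{Surfaces and knots in a $3$-manifold}

Let $N$ be a closed connected $3$-manifold and let
$\sigma=\rho+\kappa\times[S^1]\in H_2(N\times S^1)$. The first summand has square
zero because it can be displaced along $S^1$. The second has square zero because
generic curves in $N$ are disjoint. Hence
\begin{equation}\label{eq:square}
|\sigma\cdot\sigma|=2\,|\rho\cdot\kappa|,
\end{equation}
where $\rho\cdot\kappa$ is the intersection number in $N$. The following lemma is
standard.

\begin{lemma}\label{lem:knot}
Let $R\subset N$ be a connected surface with $[R]\neq0$. Every $\kappa\in H_1(N)$ is
represented by a knot that meets $R$ transversely in exactly $|[R]\cdot\kappa|$ points.
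\end{lemma}

\begin{proof}
Since $R$ does not bound, $N\setminus R$ is connected. So there is a loop $\ell$,
based in $N\setminus R$, that crosses $R$ exactly once and has $[R]\cdot[\ell]=1$.
Put $n=[R]\cdot\kappa$. Since $R$ is connected, we have an exact sequence
\[
H_1(N\setminus R)\to H_1(N)\to H_1(N,N\setminus R)\cong\Z,
\]
in which the last map is intersection with $R$. Thus $\kappa-n[\ell]$ is represented
by a based loop $\ell'$ in $N\setminus R$. Perturb $\ell^n\ell'$ to an embedding.
\end{proof}

\subsection{Connected covers}

In this subsection $C$ is a connected surface of positive genus. We first recall the
usual description of the fibers of $C\times S^1$.

\begin{lemma}\label{lem:fiber}
A primitive class $p[C]+\alpha\times[S^1]\in H_2(C\times S^1)$ with $p\neq0$ is
represented by a connected surface of the form
\[
\{(z,s)\in C\times S^1\mid ps=\theta(z)\},\qquad \theta:C\to S^1\text{ smooth}.
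\]
This surface is a $|p|$-fold cover of $C$, and it is a fiber of a fibration
$C\times S^1\to S^1$.
\end{lemma}

\begin{proof}
The Poincar\'e dual of the class lies in $H^1(C)\oplus H^1(S^1)$ and takes the value
$\pm p$ on $\{*\}\times S^1$. Up to sign, it is therefore represented by a map
$f:C\times S^1\to S^1$ of the form $f(z,s)=ps-\theta(z)$. As
$\partial f/\partial s\neq0$, the map $f$ is a fibration and $f^{-1}(0)$ is a
$|p|$-fold cover of $C$. Suitably oriented, $f^{-1}(0)$ represents the given class.
By primitivity $f$ is surjective on $\pi_1$, so the homotopy exact sequence shows
that its fiber is connected.
\end{proof}

With one more dimension available, primitivity is no longer needed.

\begin{lemma}\label{lem:cover}
For every $k\geq1$ and $\kappa\in H_1(C)$, the class $k[C]+\kappa\times[S^1]$ is
represented in $C\times\R\times S^1$ by a connected embedded surface of Euler
characteristic $k\chi(C)$.
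\end{lemma}

\begin{proof}
Write $\kappa=m\alpha$ with $m\in\Z$ and $\alpha$ primitive. (This is possible for
$\kappa=0$ too, since $C$ has positive genus.) Then $k[C]+\alpha\times[S^1]$ is
primitive, so Lemma~\ref{lem:fiber} represents it by a connected $k$-fold cover
$\widetilde C=\{ks=\theta(z)\}\subset C\times S^1$. Define
\[
j:C\times S^1\to C\times\R\times S^1,\qquad
j(z,s)=\Bigl(z,\ \sin2\pi s,\ ms+\frac{\cos2\pi s}{3k}\Bigr).
\]
This map is homotopic to $(z,s)\mapsto(z,0,ms)$, so
$j_*[\widetilde C]=k[C]+m\alpha\times[S^1]$.

It remains to see that $j$ embeds $\widetilde C$. It is an immersion on
$\widetilde C$, because its first coordinate is the covering map. Suppose that two
points $(z,s)$ and $(z,s')$ of $\widetilde C$ have the same image. Then $ks=ks'$ in
$S^1$, so multiplying the last coordinate by $k$ shows that
$\frac13(\cos2\pi s-\cos2\pi s')$ is an integer. Its absolute value is less than
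$1$, so the cosines agree. The sines agree as well, and hence $s=s'$.
\end{proof}

\subsection{Lower bounds}

We use the adjunction inequality \cite{km,mst}, combined with Taubes' theorem
\cite{t} that the canonical class is a Seiberg--Witten basic class.

\begin{theorem}[\cite{km,mst,t}]\label{thm:adj}
Let $W$ be a closed symplectic $4$-manifold with $b_2^+(W)\geq2$ and canonical class
$K$. If $\sigma\in H_2(W)$ satisfies $\sigma\cdot\sigma\geq0$ and is represented by a
connected embedded surface of genus $h\geq1$, then
\[
2h-2\geq\sigma\cdot\sigma+|\langle K,\sigma\rangle|.
\]
\end{theorem}

\begin{corollary}\label{cor:adj}
Every nonzero $\sigma\in H_2(M)$ satisfies
$G(\sigma)\geq1+\frac12|\sigma\cdot\sigma|+(g-1)|\sigma\cdot F|$.
\end{corollary}

\begin{proof}
No sphere represents $\sigma$, because $\pi_2(M)=0$. The claim does not depend on
orientations, so we may orient the two factors of $M$ to make
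$\sigma\cdot\sigma\geq0$. The product symplectic form has canonical class dual to
$(2g-2)F$, and $b_2^+(M)=2g+1$. Apply Theorem~\ref{thm:adj}.
\end{proof}

\begin{lemma}\label{lem:torus}
If $\sigma\in H_2(M)$ is represented by a torus and $\sigma\cdot F=0$, then $\sigma$
is elementary.
\end{lemma}

\begin{proof}
Let $(\phi_1,\phi_2):T^2\to\Sigma_g\times T^2$ represent $\sigma$. Since
$\sigma\cdot F=0$, the map $\phi_1$ has degree zero, and $\sigma=\mu+nF$ with
$\mu\in H_1(\Sigma_g)\otimes H_1(T^2)$. Degree zero implies that all cup products
vanish on the subgroup $\phi_1^*H^1(\Sigma_g)$ of $H^1(T^2)$. Linearly independent
classes in $H^1(T^2)$ have nonzero product, so this subgroup is cyclic. Thus there are
$u\in H_1(\Sigma_g)$ and $w\in H^1(T^2)$ with $\phi_1^*a=\langle a,u\rangle w$ for all
$a\in H^1(\Sigma_g)$. For $b\in H^1(T^2)$ we get
\[
\langle a\times b,\mu\rangle=\langle\phi_1^*a\cup\phi_2^*b,[T^2]\rangle
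=\langle a,u\rangle\,\langle w\cup\phi_2^*b,[T^2]\rangle .
\]
The last factor equals $\langle b,v\rangle$ for some $v\in H_1(T^2)$ independent of
$b$. Hence $\mu=\pm u\otimes v$.
\end{proof}

%------------------------------------------------

\section{The proof of the main theorem}\label{sec:proof}

By Corollary~\ref{cor:adj} and Lemma~\ref{lem:torus}, $G(\sigma)$ is at least the
value stated in Theorem~\ref{thm:main}. We now construct surfaces attaining it. The
zero class is represented by a sphere in a ball, so let $\sigma\neq0$. Choose a
splitting $T^2=S^1\times S^1$, and write
\[
M=N\times S^1,\qquad N=\Sigma_g\times S^1,\qquad \sigma=\rho+\kappa\times[S^1].
\]

If $\sigma=u\otimes v+nF$ is elementary, choose the splitting so that $v$ is a
multiple of the second circle. Then $\rho=0$, and $\sigma$ is represented by the torus
$c\times S^1$ for any knot $c$ in the class $\kappa$. So $G(\sigma)=1$, as required.

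From now on $\sigma$ is not elementary. Then $\rho\neq0$, because every class
$\kappa\times[S^1]$ is elementary. Write $\rho=k\rho_0$ with $k\geq1$ and
$\rho_0=p[\Sigma_g]+\alpha\times[S^1]$ primitive, so that $|\sigma\cdot F|=k|p|$. We
represent $\rho_0$ by a connected surface $R\subset N$ as follows.
\begin{itemize}
\item If $p\neq0$, let $R$ be the fiber given by Lemma~\ref{lem:fiber}.
\item If $p=0$, then $\alpha$ is primitive and so is the class of a simple closed curve
$a\subset\Sigma_g$. Let $R=a\times S^1$.
\end{itemize}
In both cases $R$ has positive genus and $\chi(R)=|p|(2-2g)$, so
\begin{equation}\label{eq:chi}
-k\chi(R)=(2g-2)|\sigma\cdot F|.
\end{equation}
By Lemma~\ref{lem:knot} and \eqref{eq:square}, $\kappa$ is represented by a knot
$c\subset N$ meeting $R$ transversely in $|\sigma\cdot\sigma|/2k$ points. We have
$\sigma=k[R]+[c\times S^1]$.

\subsection{Proof for the case $\sigma\cdot\sigma\neq0$}\label{sec:nonzero}

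Choose distinct points $t_1,\dots,t_k\in S^1$. The disjoint surfaces $R\times\{t_i\}$
meet the torus $c\times S^1$ transversely, in $\frac12|\sigma\cdot\sigma|$ points in
total, and each of them meets it at least once. At every intersection point, replace
the two crossing disks by an annulus, respecting orientations. This preserves the
homology class and lowers the Euler characteristic by $2$ each time. The result is a
connected embedded surface in the class $\sigma$, with Euler characteristic
$k\chi(R)-|\sigma\cdot\sigma|$. By \eqref{eq:chi}, its genus is
$1+\frac12|\sigma\cdot\sigma|+(g-1)|\sigma\cdot F|$.

\subsection{Proof for the case $\sigma\cdot\sigma=0$}\label{sec:zero}

Now $c$ is disjoint from $R$.

Suppose that $\sigma\cdot F\neq0$. Then $R$ is a fiber of $N\to S^1$, so
$N\setminus R\cong R\times\R$, where $R\times\{0\}$ is another fiber. The knot $c$ lies
in this product, and so defines a class $\kappa'\in H_1(R)$. Thus $\sigma$ is the image
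of the class $k[R]+\kappa'\times[S^1]$ of $R\times\R\times S^1\subset M$. By
Lemma~\ref{lem:cover}, it is represented by a connected embedded surface of Euler
characteristic $k\chi(R)$. By \eqref{eq:chi}, the genus is $1+(g-1)|\sigma\cdot F|$.

Suppose that $\sigma\cdot F=0$, which is the exceptional case. Then $R$ is a torus.
Choose a tubular neighborhood $R\times\R\subset N$ that misses $c$. By
Lemma~\ref{lem:cover}, $k[R]$ is represented by an embedded torus in
$R\times\R\times S^1$. Joining it to the disjoint torus $c\times S^1$ by a tube gives a
surface of genus $2$ in the class $\sigma$. This completes the proof of
Theorem~\ref{thm:main}. \qed

%------------------------------------------------

\section{A corollary}\label{sec:cor}

For $\sigma\cdot F\neq0$, the construction used only that $R$ is a connected fiber of
positive genus. It therefore gives the following statement, whose analogue for possibly
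disconnected surfaces follows from the construction in \cite{k,fv}.

\begin{corollary}
Let $N$ be a closed $3$-manifold with $b_1(N)\geq2$ that fibers over $S^1$ with
connected fiber $R$ of genus $h\geq1$. For $k\geq1$ and $\kappa\in H_1(N)$, the class
$\sigma=k[R]+\kappa\times[S^1]\in H_2(N\times S^1)$ satisfies
\[
G(\sigma)=1+\frac12|\sigma\cdot\sigma|+k(h-1).
\]
\end{corollary}

\begin{proof}
Section~\ref{sec:nonzero} and the first case of Section~\ref{sec:zero} give a connected
surface of Euler characteristic $k\chi(R)-|\sigma\cdot\sigma|$. For the lower bound,
note that $N\times S^1$ is aspherical and has $b_2^+=b_1(N)\geq 2$. For either
orientation it carries Thurston's symplectic form~\cite{th}, whose canonical class is
pulled back from $N$ and takes the value $\pm(2h-2)$ on $R$. Apply
Theorem~\ref{thm:adj} with the orientation for which $\sigma\cdot\sigma\geq0$.
\end{proof}

%------------------------------------------------

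\end{document}
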